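\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathcal{F}}
\newcommand\VV{\mathcal{V}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\iv{^{-1}}
\newcommand\ld{\backslash}
\newcommand\sbl[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sixth Powers and Free Conjugacy Closed Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a power-associative conjugacy closed loop, every sixth power is in
the nucleus, and the order of every associator divides $12$.  Both
numbers are best possible.  In any conjugacy closed loop, the square of
a WIP element is in the nucleus.  The free conjugacy closed loops and
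the free power-associative ones are constructed explicitly, and all
varieties of power-associative conjugacy closed loops which contain the
groups are listed.  The identities of every finite conjugacy closed loop
have a finite basis.
\end{abstract}


\section{Introduction}
\label{sec-intro}

Conjugacy closed loops go back to the work of So\u{\i}kis \cite{SO} and
of Goodaire and Robinson \cite{GRA}.  With the translations of a loop
written as $xy = xR_y = yL_x$, they may be defined thus:

\begin{definition}
A loop is a \emph{CC-loop} iff each $L_x\iv L_y L_x$ is a left
translation and each $R_x\iv R_y R_x$ is a right translation.  It is a
\emph{PACC-loop} iff it is also \emph{power-associative}; that is, each
subloop $\sbl{x}$ is a group.
\end{definition}

A CC-loop $Q$ is an abelian group modulo its nucleus $N$, by a theorem of
Basarab \cite{BAS}.  This paper determines exactly how close
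power-associativity brings $Q$ to being a group.

Kinyon, Kunen, and Phillips \cite{KKP} proved that in a PACC-loop, the
subloops $\sbl{b,c^6}$ and $\sbl{b^2,c^3}$ are always groups, and deduced
that a finite PACC-loop of order prime to $6$ is a group.  Kinyon and
Kunen \cite{KKB} then proved that $c^{12} \in N$ for every $c$, and that
the order of a finite nonassociative PACC-loop is divisible by $16$ or by
$27$.  As far as we know, $12$ has remained the best bound on the exponent
of $Q/N$.  We show (Theorem \ref{thm-six}) that $c^6 \in N$.  More
precisely, the associators of every PACC-loop, finite or not, satisfy
\[
(x,y,z)^{12} = (x^2,y,z)^3 = (x^3,y,z)^4 = 1 \ \ ,
\]
so that $(x^l,y^m,z^n) = 1$ whenever $6 \mid lmn$.  The last equation
fails in some finite PACC-loop for every other choice of $l,m,n$, and
associators of order $12$ do occur.  We also find exactly which groups
arise as $Q/N$ (see Section \ref{sec-ex}).  One consequence of Theorem
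\ref{thm-six} is that the theorems of Sylow and P.~Hall hold for PACC-loops
(Corollary \ref{cor-sylow}); for the diassociative CC-loops, or
\emph{extra loops}, these are in \cite{KKA}.  Without any
power-associativity, we show that the square of a WIP element is nuclear
(Theorem \ref{thm-wip}).

Beyond particular identities, one would like to know \emph{all} the
identities of these loops.  In 2013, Dr\'apal \cite{PROB} asked for a
description of the free loops in several varieties, among them the
CC-loops.  We solve this case of his problem (Theorem \ref{thm-free}): the
free CC-loop is an explicit extension of $\Delta^3$ by the free group,
where $\Delta$ is the augmentation ideal in the integral group ring of the
free abelian group.  We describe the free PACC-loops as well (Theorem
\ref{thm-freePA}).  The one of rank $n$ has associator subloop
\[
\ZZ_2^{\binom n2} \times \ZZ_4^{\,2^n-1-n-\binom n2} \times
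\ZZ_3^{\,3^n-\binom{n+2}2} \ \ .
\]
It follows that the identities of both varieties can be recognized in
polynomial time (Corollary \ref{cor-word}).

Finally, we use the free loops to list all varieties between the groups
and the PACC-loops (Theorem \ref{thm-lattice}), and to prove that a variety
of CC-loops is finitely based iff the variety of groups in it is (Theorem
\ref{thm-basis}).  In particular, the Oates--Powell theorem extends from
finite groups to finite CC-loops (Corollary \ref{cor-OP}).

All of this rests on Theorem \ref{thm-ring}, which says that the associator
$(x,y,z)$ of a CC-loop may be treated as a product $(x-1)(y-1)(z-1)$ in a
commutative ring.  No computer calculations are used.


\section{Background}
\label{sec-back}

We regard loops as algebras $(Q;\cdot,\ld,/,1)$, so that the CC-loops form a
finitely based variety.  Rings have an identity element, and
$\ZZ_n = \ZZ/n\ZZ$.

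\begin{definition}
In a loop $Q$, let $x^\rho = x\ld 1$ and $T_x = R_xL_x\iv$.  Commutators and
associators are given by
\[
xy = yx\cdot[x,y] \qquad\qquad xy\cdot z = (x\cdot yz)\cdot(x,y,z)\ \ .
\]
The \emph{nucleus} $N = N(Q)$ is the set of all $a$ such that
$(a,x,y) = (x,a,y) = (x,y,a) = 1$ for all $x,y$.  The \emph{associator
subloop} $A = A(Q)$ is the subloop generated by the associators.
\end{definition}

We need the following known facts.

\begin{theorem}
\label{thm-known}
In any CC-loop $Q$:
\begin{itemize}\setlength{\itemsep}{-1mm}
\item[1.] $N$ is normal and $Q/N$ is an abelian group.
\item[2.] $x \mapsto T_x{\upharpoonright}N$ is a homomorphism from $Q$ to
$\Aut(N)$.
\item[3.] $(x,y,z)$ lies in the center of $N$, is symmetric in $x,y,z$, and
depends only on the cosets $xN$, $yN$, $zN$.
\item[4.] $A$ is normal, and $(xy,z,u) = (x,z,u)T_y\cdot(y,z,u)$.
\item[5.] $\sbl{x}$ is a group iff $(x,x,x) = 1$.
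\end{itemize}
\end{theorem}

Here, (1) is from \cite{GRA} and \cite{BAS}, (2) and (5) are from Kunen
\cite{KUN}, (3) is from \cite{KKP}, and (4) is from \cite{KKB}, \S2.
That section also provides a converse:

\begin{lemma}[\cite{KKB}]
\label{lemma-CC}
A loop in which the associator is symmetric and all commutators are nuclear
is a CC-loop.
\end{lemma}

By Theorem \ref{thm-known}, $A$ is an abelian group, and the maps $T_x$ make
it a right module over $Q/N$.  Its submodules are exactly the normal subloops
of $Q$ contained in $A$, because the left and right inner mappings fix $N$
pointwise.

We use the following notation throughout.

\begin{definition}
For a set $X = \{x_i : i \in I\}$, let $G$ be the free abelian group on $X$,
written multiplicatively.  Let $\Lambda = \ZZ[G]$, let $\Delta$ be the
augmentation ideal of $\Lambda$, and let $s_i = x_i - 1$.
\end{definition}

The $s_i$ generate $\Delta$ as an ideal.  The elements $g-1$, for $g\in G$,
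span it additively, so the products $(g-1)(h-1)(k-1)$ span $\Delta^3$
additively.


\section{Associators and the Augmentation Ideal}
\label{sec-ring}

\begin{lemma}
\label{lemma-extend}
Let $M$ be a $\Lambda$-module, and let $\alpha : X^3 \to M$ be a symmetric map
such that $\alpha(x_i,x_j,x_k)\,s_l = \alpha(x_i,x_j,x_l)\,s_k$ for all
$i,j,k,l$.  Then there is a $\Lambda$-linear map $\varphi : \Delta^3 \to M$
with $\varphi(s_is_js_k) = \alpha(x_i,x_j,x_k)$.
\end{lemma}

\begin{proof}
The subring $P$ of $\Lambda$ generated by the $s_i$ is a polynomial ring in
these elements.  Let $P'$ be its ideal spanned by the monomials of degree at
least $3$.  For $n\ge3$, put
\[
\varphi(s_{i_1}\cdots s_{i_n}) =
\alpha(x_{i_1},x_{i_2},x_{i_3})\, s_{i_4}\cdots s_{i_n}\ \ .
\]
By the hypotheses, the right side is unchanged when two adjacent indices are
exchanged.  So $\varphi$ is well defined on monomials, and its additive
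extension to $P'$ is $P$-linear.  Now $\Lambda$ is the localization of $P$ at
the products of the $x_i$, and $\Delta^3$ is the corresponding localization of
$P'$.  Since the $x_i$ act invertibly on $M$, the map $\varphi$ extends to
$\Delta^3$.
\end{proof}

\begin{theorem}
\label{thm-ring}
Let $Q$ be a CC-loop and $\eta : G \to Q/N$ a surjective homomorphism, and view
$A$ as a $\Lambda$-module via $\eta$.  Then there is a surjective
$\Lambda$-linear map $\varphi : \Delta^3 \to A$ such that for all $g,h,k\in G$,
\[
\varphi\big((g-1)(h-1)(k-1)\big) = \big(\eta(g),\eta(h),\eta(k)\big)\ \ .
\]
\end{theorem}

\begin{proof}
Write $A$ additively, and call the right side $\alpha(g,h,k)$.  By Theorem
\ref{thm-known}, $\alpha$ is well defined and symmetric, and
\begin{equation}
\label{eq-der}
\alpha(gg',h,k) = \alpha(g,h,k)\,g' + \alpha(g',h,k)\ \ .
\end{equation}
Since $gg' = g'g$, this yields $\alpha(g,h,k)(g'-1) = \alpha(g',h,k)(g-1)$.
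Hence Lemma \ref{lemma-extend} applies to the restriction of $\alpha$ to $X^3$,
and gives us a map $\varphi$.

Let $\beta(g,h,k) = \varphi((g-1)(h-1)(k-1))$.  Then $\beta$ is symmetric, and it
also satisfies (\ref{eq-der}), because $gg'-1 = (g-1)g' + (g'-1)$.  By
(\ref{eq-der}), for fixed $h,k$ the set of $g$ with
$\alpha(g,h,k) = \beta(g,h,k)$ is a subgroup of $G$.  As $\alpha = \beta$ on
$X^3$, applying this to the three arguments in turn gives $\alpha = \beta$ on
$G^3$.  The image of $\varphi$ contains all associators, so it is $A$.
\end{proof}

The closest earlier result is in \cite{KKA}, \S7, where Kinyon and Kunen extend
the associator map of an extra loop from a basis of a boolean group, using
compatibility conditions like the one in Lemma \ref{lemma-extend}.  When $A$ is
central, the theorem reduces to the fact that the associator is a symmetric
trilinear map; for the use of such maps, see Cs\"org\H{o} and Dr\'apal \cite{CD}
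and Dr\'apal \cite{DRA}.

\begin{definition}
With $\eta$ and $\varphi$ as in Theorem \ref{thm-ring}, the commutative ring
$S = \Lambda/\ker\varphi$ is an \emph{associator ring} for $Q$.
\end{definition}

Note that $\ker\varphi$ is an ideal of $\Lambda$, and that every CC-loop has an
associator ring.  We shall identify $A$ with the additive subgroup
$\Delta^3/\ker\varphi$ of $S$.  The associator of $\eta(g),\eta(h),\eta(k)$ is
then the product $(g-1)(h-1)(k-1)$, computed in $S$.


\section{WIP Elements}
\label{sec-wip}

As in \cite{KKP}, $c$ is a \emph{WIP element} iff $c\cdot(xc)^\rho = x^\rho$ for
all $x$.

\begin{theorem}
\label{thm-wip}
If $c$ is a WIP element of a CC-loop, then $c^2 \in N$.
\end{theorem}

\begin{proof}
For every $x$, both $x\cdot c(xc)^\rho$ and $xc\cdot(xc)^\rho$ are $1$, so
$(x,c,(xc)^\rho) = 1$.  Work in an associator ring, and fix $k\in G$ with
$\eta(k) = cN$.  For all $g \in G$, we have $(g-1)(k-1)(g\iv k\iv - 1) = 0$.
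Equivalently, $(k-1)\,q(g) = 0$, where
\[
q(g) = (g-1)(k-g\iv) = k(g-1) + (g\iv-1)\ \ .
\]
The second and first of these expressions give, respectively,
\begin{align*}
q(gh) - q(g) - q(h) &= (g-1)(h-1)(k + g\iv h\iv) \\
k(h-1)\,q(g) + g\iv(g-1)\,q(h) &= (g-1)(h-1)(k^2 - g\iv h\iv)\ \ .
\end{align*}
Add these and multiply by $k\iv(k-1)$ to get $0 = (k^2-1)(g-1)(h-1)$.  Thus
$(c^2,x,y) = 1$ for all $x,y$.
\end{proof}

This was known when \emph{every} element is WIP (by results of Basarab and of
Goodaire and Robinson \cite{GRB}; see the discussion in \cite{KKP}), and when
$Q = \sbl{b,c}N$ for some $b$ (\cite{KKB}, \S3).  Since cubes in a PACC-loop are
WIP elements \cite{KKP}, Theorem \ref{thm-wip} already shows that sixth powers
are nuclear.  The next section gives an independent proof which yields more.


\section{Power-Associative CC-loops}
\label{sec-pow}

\begin{lemma}
\label{lemma-cube}
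Let $H$ be a group of units in a commutative ring, and assume that $(g-1)^3 = 0$
for all $g\in H$.  Let $x,y,z\in H$, and put $s = x-1$, $t = y-1$, $u = z-1$.
Then:
\begin{itemize}\setlength{\itemsep}{-1mm}
\item[1.] $3s^2t = 3st^2$ and $6s^2t = 3s^2t^2 = 0$.
\item[2.] $3s^2tu = 6stu$ and $12stu = 0$.
\item[3.] $3(x^2-1)tu = 0$ and $4(x^3-1)tu = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1): Since $xy-1 = sy+t$ and $s^3 = t^3 = 0$, we have
$0 = (xy-1)^3 = 3sty(xy-1)$, so
\begin{equation}
\label{eq-xy}
3st(xy-1) = 0\ \ .
\end{equation}
Replacing $x$ by $x\iv$ multiplies $s$ by the unit $-x\iv$, so also
$3st(y-x) = 0$.  This says that $3s^2t = 3st^2$, whence $3s^2t^2 = 3s^3t = 0$.
It also lets us replace $xy$ by $x^2$ in (\ref{eq-xy}), giving
$0 = 3st(s^2+2s) = 6s^2t$.

For (2): Let $w = yz-1 = t+u+tu$.  By (1), $3w^2 = 3t^2+3u^2+6tu$.  So the
equation $3s^2w = 3sw^2$, which is (1) for $x$ and $yz$, reads
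\[
3s^2t + 3s^2u + 3s^2tu = 3st^2 + 3su^2 + 6stu\ \ .
\]
Cancelling by (1) leaves $3s^2tu = 6stu$, and then $12stu = 6s^2tu = 0$.

For (3): We have $3(x^2-1)tu = 3s^2tu+6stu = 12stu$ and
$4(x^3-1)tu = 12(s+1)stu$.
\end{proof}

\begin{theorem}
\label{thm-six}
Every PACC-loop satisfies
\[
(x,y,z)^{12} = (x^2,y,z)^3 = (x^3,y,z)^4 = 1\ \ .
\]
Furthermore, $(x^l,y^m,z^n) = 1$ whenever $6\mid lmn$.  In particular, every
sixth power is in the nucleus.
\end{theorem}

\begin{proof}
In an associator ring, the law $(x,x,x) = 1$ says that $(g-1)^3 = 0$ for all
$g \in G$.  So the displayed equations are parts (2) and (3) of Lemma
\ref{lemma-cube}.  If $6\mid lmn$, then one of $x^l,y^m,z^n$ is a square and one
of them is a cube.  By symmetry, the order of their associator divides both $3$
and $4$.
\end{proof}

Thus $A = A_2\times A_3$, where $A_2$ and $A_3$ have exponents dividing $4$ and
$3$.  Both are submodules, and hence normal in $Q$, so we have:

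\begin{corollary}
A PACC-loop $Q$ is a subdirect product of $Q/A_3$, in which all squares are
nuclear, and $Q/A_2$, in which all cubes are nuclear.
\end{corollary}

For a set of primes $\pi$, a \emph{$\pi$-subloop} of a finite loop $Q$ is a
subloop whose order has all its prime factors in $\pi$.  It is a \emph{Hall
$\pi$-subloop} iff its order is the full $\pi$-part of $|Q|$.  The argument given
for extra loops in \cite{KKA} can now be adapted to prove:

\begin{corollary}
\label{cor-sylow}
Let $Q$ be a finite PACC-loop, and assume that $\pi = \{p\}$ or that $N$ is
solvable.  Then every $\pi$-subloop of $Q$ lies in a Hall $\pi$-subloop, and any
Hall $\pi$-subloop is mapped onto any other by some $T_x$.  If $\pi = \{p\}$,
their number is $\equiv 1 \pmod p$.
\end{corollary}

\begin{proof}
Let $A_\pi$ and $Q_\pi/N$ be the $\pi$-parts of the abelian groups $A$ and $Q/N$.
Modulo $N$, each element of $Q_\pi$ is a square if $2\notin\pi$, and a cube if
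$3\notin\pi$.  So by Theorem \ref{thm-six}, all associators of $Q_\pi$ lie in
$A_\pi$.  Hence $Q_\pi/A_\pi$ is a group, and it is solvable if $N$ is.  Every
$\pi$-subloop of $Q$ is contained in $Q_\pi$, and so in the preimage of a Hall
$\pi$-subgroup of this group.  Comparing orders, these preimages are exactly the
Hall $\pi$-subloops of $Q$.  Now apply the theorems of Sylow and Hall to
$Q_\pi/A_\pi$.
\end{proof}

Power-associativity is needed here, since the nonassociative CC-loop of order $6$
has no subloop of order $2$ (see \cite{KKA}).


\section{Extensions}
\label{sec-ext}

We now go in the other direction, from rings to loops.

\begin{definition}
\label{def-ext}
Let $S$ be a commutative ring, and let $u\mapsto\bar u$ be a homomorphism from a
group $\Gamma$ into the units of $S$.  Let $\theta:\Gamma\to S$ satisfy
\begin{equation}
\label{eq-theta}
\theta(v)\bar w + \bar v\,\theta(w) - \theta(vw) = (\bar v-1)(\bar w-1)\ \ .
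\end{equation}
Then $\Gamma\ltimes_\theta S$ is the set $\Gamma\times S$ with the product
\begin{equation}
\label{eq-prod}
(u,a)(v,b) = \big(uv,\ a\bar v + b + (\bar u-1)\theta(v)\big)\ \ .
\end{equation}
\end{definition}

\begin{lemma}
\label{lemma-ext}
$\Gamma\ltimes_\theta S$ is a CC-loop, in which $(1,a)T_{(v,b)} = (1,a\bar v)$ and
\begin{equation}
\label{eq-assoc}
\big((u,a),(v,b),(w,c)\big) = \big(1,\ (\bar u-1)(\bar v-1)(\bar w-1)\big)\ \ .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq-theta}), $\theta(1) = 0$.  So $(1,0)$ is an identity element,
$(u,a)(1,d) = (u,a+d)$, and $(1,a)(v,b) = (v,b)(1,a\bar v)$.  We have a loop
because, whenever $uv = w$,
\begin{equation}
\label{eq-div}
\begin{aligned}
(u,a)\ld(w,c) &= \big(v,\ c - a\bar v - (\bar u-1)\theta(v)\big)\\
(w,c)/(v,b) &= \big(u,\ [c - b - (\bar u-1)\theta(v)]\,\bar v\iv\big)\ \ .
\end{aligned}
\end{equation}
The second coordinate of $(u,a)(v,b)\cdot(w,c)$ minus that of
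$(u,a)\cdot(v,b)(w,c)$ is
\begin{multline*}
(\bar u-1)\theta(v)\bar w + (\bar u\bar v-1)\theta(w)
 - (\bar v-1)\theta(w) - (\bar u-1)\theta(vw) \\
= (\bar u-1)\big[\theta(v)\bar w + \bar v\,\theta(w) - \theta(vw)\big]\ \ ,
\end{multline*}
so (\ref{eq-assoc}) follows from (\ref{eq-theta}).  In particular, the associator
is symmetric, and $(u,a)$ is nuclear whenever $\bar u = 1$.  All commutators have
this form, so Lemma \ref{lemma-CC} applies.
\end{proof}

One solution of (\ref{eq-theta}) is $\theta(v) = \bar v-1$.  When $\Gamma$ is a
group of units of $S$, and $\bar v = v$, we call the resulting loop $D(\Gamma,S)$.
This case is modelled on the CC-loops of order $pq$, which were described by
Dr\'apal \cite{DRB}.  More generally, since $\bar v\,\ell(v)$ makes the left side of
(\ref{eq-theta}) vanish for any homomorphism $\ell:\Gamma\to(S,+)$, we may use
\begin{equation}
\label{eq-ell}
\theta(v) = \bar v - 1 - \bar v\,\ell(v)\ \ .
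\end{equation}


\section{Free Loops}
\label{sec-free}

Let $F$ be the free group on $X$, and $u\mapsto\bar u$ the natural map from $F$
onto $G\subseteq\Lambda$.  Let $\ell:F\to(\Delta,+)$ be the homomorphism with
$\ell(x_i) = 1-x_i\iv$, and define $\theta$ by (\ref{eq-ell}).  Modulo $\Delta^2$,
both $\bar v-1$ and $\bar v\,\ell(v)$ are homomorphic in $v$, and they agree on $X$.
So $\theta$ takes its values in $\Delta^2$.  By (\ref{eq-prod}) and (\ref{eq-div}),
the following makes sense:

\begin{definition}
$\FF$ is the subloop $F\times\Delta^3$ of $F\ltimes_\theta\Lambda$.
\end{definition}

The next theorem does for CC-loops what the Magnus embedding \cite{MAG} does for
metabelian groups.

\begin{theorem}
\label{thm-free}
$\FF$ is the free CC-loop on the generators $(x_i,0)$, and
$A(\FF) = \{1\}\times\Delta^3$.
\end{theorem}

\begin{proof}
Let $Q$ be the free CC-loop on $X$, and let $\psi:Q\to\FF$ be the homomorphism with
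$\psi(x_i) = (x_i,0)$.  Since every group is a CC-loop, $Q/A(Q)$ is the free group
$F$, and the first coordinate of $\psi$ is the quotient map.  So it is enough to
show that $\psi$ maps $A(Q)$ bijectively onto $\{1\}\times\Delta^3$.

Write $\bar q$ for the image in $G$ of $q\in Q$, and define $\eta:G\to Q/N(Q)$ by
$\eta(x_i) = x_iN(Q)$; then $\eta(\bar q) = qN(Q)$ for all $q$.  Let
$\varphi:\Delta^3\to A(Q)$ be as in Theorem \ref{thm-ring}.  If
$f = (\bar p-1)(\bar q-1)(\bar r-1)$, then by (\ref{eq-assoc}),
\[
\psi(\varphi(f)) = \psi\big((p,q,r)\big) = \big(\psi(p),\psi(q),\psi(r)\big)
= (1,f)\ \ .
\]
Such $f$ span $\Delta^3$, so $\psi(\varphi(f)) = (1,f)$ for all $f\in\Delta^3$.
Since $\varphi$ is onto $A(Q)$, we are done.
\end{proof}

By Lemma \ref{lemma-ext}, the normal subloops of $\FF$ inside $A(\FF)$ are the sets
$\{1\}\times U$, where $U\subseteq\Delta^3$ is an ideal of $\Lambda$.  So by Theorem
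\ref{thm-known}(5), the free PACC-loop is $F\times(\Delta^3/J)$, where $J$ is the
ideal generated by all $(g-1)^3$ for $g\in G$.  To compute $\Delta^3/J$, we use two
quotients of $\Lambda$.

\begin{definition}
$\Lambda_2 = \ZZ_4[G/G^2]$ and $\Lambda_3 = \ZZ_3[G/G^3]$.  Their augmentation
ideals are $\Delta_2$ and $\Delta_3$.  For finite $Y\subseteq I$, let
$m_Y = \prod_{i\in Y}s_i$.  The \emph{support} of a monomial in the $s_i$ is the set
of indices which occur in it.
\end{definition}

As a $\ZZ_3$-algebra, $\Lambda_3$ has the defining relations $s_i^3 = 0$.  So it is
graded by degree, and the monomials with all exponents at most $2$ form a basis.  As
a $\ZZ_4$-algebra, $\Lambda_2$ has the defining relations $s_i^2 = 2s_i$.  So the
$m_Y$ form a basis over $\ZZ_4$, and a monomial of degree $d$ and support $Y$ equals
$2^{d-|Y|}m_Y$.  Hence, for $a\ge2$,
\begin{equation}
\label{eq-span}
\Delta_2^a \text{ is spanned by }
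\{m_Y : |Y|\ge a\}\cup\{2m_Y : |Y| = a-1\}\ \ .
\end{equation}

\begin{lemma}
\label{lemma-J}
The natural map $\Delta^3\to\Delta_2^3\times\Delta_3^3$ is onto, and its kernel is
$J$.
\end{lemma}

\begin{proof}
It is onto each factor, and the factors have coprime exponents, so it is onto the
product.  The kernel contains $J$, since $(g-1)^3 = 4(g-1) = 0$ in $\Lambda_2$ and
$(g-1)^3 = g^3-1 = 0$ in $\Lambda_3$.

Now let $f$ be in the kernel.  We show that $4f$ and $3f$ are both in $J$, applying
Lemma \ref{lemma-cube} in $\Lambda/J$.  Modulo $J$ we have $s_i^3\equiv0$ and
$x_i\iv\equiv1-s_i+s_i^2$.  So we may assume that $f$ is an integer combination of
monomials of degree at least $3$ with all exponents at most $2$.

For $4f$: These monomials are independent in $\Lambda_3$, so $3$ divides every
coefficient of $f$.  Then $4f\in12\Delta^3\subseteq J$.

For $3f$: Order $I$ linearly.  Apply Lemma \ref{lemma-cube}(1) to the monomials whose
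support has two elements, and Lemma \ref{lemma-cube}(2), repeatedly, to the others.
This gives integers $a_{ij},b_Y$ with
\[
3f\equiv\sum_{i<j}3a_{ij}\,s_i^2s_j+\sum_{|Y|\ge3}3b_Y\,m_Y \pmod J\ \ .
\]
Passing to $\Lambda_2$, we get $0 = \sum 6a_{ij}\,s_is_j+\sum3b_Y\,m_Y$, so that
$2\mid a_{ij}$ and $4\mid b_Y$.  But $J$ contains each $6s_i^2s_j$, and each $12m_Y$
with $|Y|\ge3$, so $3f\in J$.
\end{proof}

Counting basis elements, we now have:

\begin{theorem}
\label{thm-freePA}
The free PACC-loop on $X$ is $F\times(\Delta_2^3\times\Delta_3^3)$, with the product
\textup{(\ref{eq-prod})} computed in $\Lambda_2\times\Lambda_3$.  If $|X| = n$ is
finite, then its associator subloop is
\[
\Delta_2^3\times\Delta_3^3\ \cong\
\ZZ_2^{\binom n2}\times\ZZ_4^{\,2^n-1-n-\binom n2}\times
\ZZ_3^{\,3^n-\binom{n+2}2}\ \ .
\]
\end{theorem}

In particular, the order of this group is the exact upper bound for $|A(Q)|$ over all
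PACC-loops $Q$ with $n$ generators.  For $n = 2$, the bound is $54$.

\begin{corollary}
\label{cor-word}
One can decide in polynomial time whether a given loop identity holds in all
CC-loops, and whether it holds in all PACC-loops.
\end{corollary}

\begin{proof}
Evaluate both sides at the free generators, using (\ref{eq-prod}) and (\ref{eq-div}).
If the identity has length $n$, then every first coordinate is a word of length at
most $n$.  Each operation multiplies the two given second coordinates by elements of
$\pm G$, adds them, and adds $O(n)$ further elements of $\pm G$.  So each side yields
a sum of $O(n^2)$ signed words of polynomially bounded length.  Collect terms in
$\Lambda$, or in $\Lambda_2$ and $\Lambda_3$, and compare.
\end{proof}

Without power-associativity, the identities do not single out any primes:

\begin{corollary}
For each prime $p$, the homomorphisms from $\FF$ to finite CC-loops of $p$-power order
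separate the elements of $\FF$.  Hence these loops generate the variety of all
CC-loops.
\end{corollary}

\begin{proof}
Let $(u,f)\ne(1,0)$.  If $u\ne1$, use the fact that $F$ is residually a finite
$p$-group.  If $u = 1$, choose a finite $p$-group quotient $\Gamma$ of $G$ in which the
group elements occurring in $f$ remain distinct.  Choose $r$ so that the image $f'$ of
$f$ in $S = \ZZ_{p^r}[\Gamma]$ is not $0$.  By (\ref{eq-assoc}), the homomorphism
$\FF\to D(\Gamma,S)$ given by $(x_i,0)\mapsto(x_i,0)$ takes $(1,f)$ to $(1,f')$.
\end{proof}


\section{Varieties}
\label{sec-var}

In this section, $X = \{x_1,x_2,\ldots\}$, so that the varieties of CC-loops correspond
to the fully invariant normal subloops of $\FF$.  Each endomorphism of $G$ induces ring
endomorphisms of $\Lambda$, $\Lambda_2$, and $\Lambda_3$.  Call an ideal
\emph{invariant} iff all of these map it into itself.

\begin{lemma}
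\label{lemma-inv}
The fully invariant normal subloops of $\FF$ inside $A(\FF)$ are the sets
$\{1\}\times U$, for invariant ideals $U\subseteq\Delta^3$.  They correspond to the
varieties of CC-loops which contain all groups.
\end{lemma}

\begin{proof}
An endomorphism of $\FF$ induces one of $G$, and by freeness every endomorphism of $G$
is so induced.  By (\ref{eq-assoc}), it acts on $\{1\}\times\Delta^3$ by the
corresponding ring endomorphism.  The last statement holds because $\FF/A(\FF)$ is the
free group.
\end{proof}

For $n>3$, let $(y_1,\ldots,y_n) = [(y_1,\ldots,y_{n-1}),y_n]$.  In $\FF$, we have
$[(1,f),(v,b)] = (1,f(\bar v-1))$, so this term corresponds to a product of $n$
factors $g - 1$.

\begin{definition}
Let $3\le a\le\infty$, $\;2\le b\le a-1$, and $3\le c\le\infty$, where
$\infty-1 = \infty$.  Then $\VV(a,b,c)$ is the variety of PACC-loops satisfying
\[
(y_1,\ldots,y_a)^3 = 1\qquad (y_1,y_1,y_2,\ldots,y_b)^3 = 1\qquad
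(y_1,\ldots,y_c)^4 = 1\ \ ,
\]
an equation being omitted when its index is $\infty$.
\end{definition}

\begin{theorem}
\label{thm-lattice}
The varieties of PACC-loops which contain all groups are exactly the $\VV(a,b,c)$, and
these are all distinct.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma-J} and \ref{lemma-inv}, such varieties correspond to pairs of
invariant ideals $U_2\subseteq\Delta_2^3$ and $U_3\subseteq\Delta_3^3$.  With the
convention $\Delta_p^\infty = 0$, the pair belonging to $\VV(a,b,c)$ is
\begin{equation}
\label{eq-pair}
U_2 = \Delta_2^a+2\Delta_2^b\qquad\qquad U_3 = \Delta_3^c\ \ .
\end{equation}
This pair determines $c$.  By (\ref{eq-span}), it determines $a$ as the least $|Y|$ with
$m_Y\in U_2$, and $b$ as the least $|Y|$ with $2m_Y\in U_2$.  So the $\VV(a,b,c)$ are
distinct.

Now let $U_2,U_3$ be arbitrary.  The substitution $x_i\mapsto1$ kills the basis
monomials which involve $s_i$ and fixes the others.  Using these substitutions and their
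differences from the identity map, we see that if $f\in U_p$, then $U_p$ contains, for
each $Y$, the sum $f_Y$ of the terms of $f$ with support $Y$.

For $U_2$: It follows that $U_2$ is spanned by those $m_Y$ and $2m_Y$ which it contains.
Define $a$ and $b$ as the least values above, or $\infty$ if there is no such $Y$.  Then
$U_2 = \Delta_2^a+2\Delta_2^b$ by invariance.  By (\ref{eq-span}), $a\ge3$ and
$2\le b\le a-1$.

For $U_3$: Assume $U_3\ne0$, and let $c \ge 3$ be greatest with $U_3\subseteq\Delta_3^c$.
After renumbering, some $f\in U_3$ has a term $\kappa s_1^{e_1}\cdots s_k^{e_k}$ with
$\kappa\ne0$, each $e_i\in\{1,2\}$, and $\sum e_i = c$.  Partition
$Y = \{1,\ldots,c\}$ into blocks $B_i$ of size $e_i$.  Let $f'$ be the image of $f$ under
the substitution which takes $x_i$ to $\prod_{j\in B_i}x_j$ for $i\le k$, and to $1$ for
$i>k$.  For $i \le k$, this takes $s_i$ to $\sum_{j\in B_i}s_j$ plus terms of higher
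degree, so the coefficient of $m_Y$ in $f'$ is $\kappa\prod e_i!\ne0$.  Thus $f'_Y$ is
$m_Y$ times the sum of a nonzero constant and a nilpotent element.  That sum is a unit, so
$m_Y\in U_3$, and then $U_3 = \Delta_3^c$ by invariance.
\end{proof}

The groups form $\VV(3,2,3)$.  The extra loops, which are the CC-loops satisfying
$(x,y,x) = 1$ \cite{GRB}, form $\VV(\infty,2,3)$.

We turn to arbitrary varieties of CC-loops.  Here we follow the method used by Cohen
\cite{COH} for metabelian groups.  It depends on his theorem (see also Aschenbrenner and
Hillar \cite{AH}, Theorem 1.1) that if an ideal of $\ZZ[x_1,x_2,\ldots]$ is closed under
all permutations of the variables, then it is generated by the permuted copies of finitely
many polynomials.

\begin{theorem}
\label{thm-basis}
A variety $\VV$ of CC-loops is finitely based iff the variety of all groups in $\VV$ is
finitely based.  In particular, every variety of CC-loops which contains all groups is
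finitely based.
\end{theorem}

\begin{proof}
In one direction, just add the associative law to a basis for $\VV$.  For the other, let
$W$ be the fully invariant normal subloop of $\FF$ belonging to $\VV$.  Endomorphisms of $F$
lift to $\FF$, so the image $\overline W$ of $W$ in $F$ is fully invariant, and is the set of
laws of the groups in $\VV$.  By hypothesis, there is a finite $W_0\subseteq W$ whose image
generates $\overline W$ as a fully invariant subgroup.

By Lemma \ref{lemma-inv}, $W\cap A(\FF) = \{1\}\times U$ for an invariant ideal $U$.  Clearing
denominators, we see that $U$ is generated by $U\cap\ZZ[x_1,x_2,\ldots]$.  By Cohen's theorem,
$U$ is then generated as an invariant ideal by a finite set $U_0$.

Let $W'\subseteq W$ be the least fully invariant normal subloop containing $W_0$ and
$\{1\}\times U_0$.  Then $W'$ maps onto $\overline W$, and it contains $\{1\}\times U$ by Lemma
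\ref{lemma-inv}.  Given $w\in W$, choose $w'\in W'$ with the same image in $F$.  Then
$w'\ld w\in W\cap A(\FF)\subseteq W'$, so $w\in W'$.  Hence $W = W'$, and $\VV$ is defined by
the CC laws and finitely many others.
\end{proof}

\begin{corollary}
\label{cor-OP}
The identities of a finite CC-loop have a finite basis.
\end{corollary}

\begin{proof}
Let $Q$ be the loop, $\VV$ the variety it generates, and $H$ the finite group generated by the
right translations of $Q$.  Each law $w(y_1,\ldots,y_n) = 1$ of $H$ gives a loop identity
$z\,w(R_{y_1},\ldots,R_{y_n}) = z$ of $Q$, and a group which satisfies the latter satisfies the
former.  So the groups in $\VV$ form a subvariety of the variety generated by $H$.  Every
subvariety of the variety generated by a finite group is finitely based, by Oates and Powell
\cite{OP} (see \cite{NEU}, Chapter 5).  Now apply Theorem \ref{thm-basis}.
\end{proof}

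For finite loops in general this is false, by Vaughan-Lee \cite{VL}.


\section{Examples}
\label{sec-ex}

For $p = 2,3$ and any set $X$, let $D_p = D(G/G^p,\Lambda_p)$.  Since $(g-1)^3 = 0$ in
$\Lambda_p$, this is a PACC-loop by Lemma \ref{lemma-ext}, and it is finite when $X$ is.  These
loops show that Theorem \ref{thm-six} is best possible.

\begin{proposition}
There is a finite PACC-loop with elements $x,y,z$ such that $(x,y,z)$, $(x^2,y,z)$, and
$(x^3,y,z)$ have orders $12$, $3$, and $4$, and such that $(x^l,y^m,z^n) = 1$ only if
$6\mid lmn$.
\end{proposition}

\begin{proof}
Let $X = \{x_1,x_2,x_3\}$.  In $D_2\times D_3$, let $x,y,z$ have both components equal to
$(x_1,0)$, $(x_2,0)$, $(x_3,0)$, respectively.  By (\ref{eq-assoc}), the component of
$(x^l,y^m,z^n)$ in $D_p$ is given by $(x_1^l-1)(x_2^m-1)(x_3^n-1)\in\Lambda_p$.  This is $0$ if
$p\mid lmn$.  Otherwise, $x_1^l,x_2^m,x_3^n$ form a basis of $G/G^p$, so it has the same additive
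order as $s_1s_2s_3$.  That order is $4$ for $p = 2$ and $3$ for $p = 3$.
\end{proof}

\begin{theorem}
A group is isomorphic to $Q/N(Q)$ for some PACC-loop $Q$ iff it has the form $B_2\times B_3$, where
each $B_p$ is an elementary abelian $p$-group (possibly trivial or infinite) and $|B_p|\ne p$.
\end{theorem}

\begin{proof}
Suppose $|X|\ge2$.  Each $g\ne1$ in $G/G^p$ belongs to a basis, and if $h$ is another member of that
basis, then $(g-1)^2(h-1)\ne0$ in $\Lambda_p$.  So $N(D_p) = \{1\}\times\Lambda_p$, and
$D_p/N(D_p)\cong G/G^p$.  Taking direct products, we obtain all the groups listed.

Conversely, $Q/N = B_2\times B_3$ with $B_p$ elementary abelian, by Theorem \ref{thm-six}.  Suppose
that $|B_p| = p$, and let $xN$ generate $B_p$.  We claim that $(x,y,z) = 1$ for all $y,z$, which
contradicts $x\notin N$.  By Theorem \ref{thm-known}(3,4), we may assume that each of $yN$, $zN$ lies
in $B_2$ or in $B_3$.  If both lie in $B_p$, the claim holds because $\sbl x$ is a group.  If not,
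then one of the three cosets is a square and another is a cube, and Theorem \ref{thm-six} applies.
\end{proof}

Our last example confirms the conjecture of Kinyon and Kunen (\cite{KKB}, \S4) that the Moufang
elements of a PACC-loop need not form a subloop.  An element $c$ is \emph{Moufang} iff
$c(xy\cdot c) = cx\cdot yc$ for all $x,y$; they show that in a CC-loop, this holds iff $(c,x,c) = 1$
for all $x$.  The example is of the trilinear kind studied in \cite{CD,DRA}.  On
$\ZZ_3^3\times\ZZ_3$, define
\[
(u,a)(v,b) = (u+v,\ a+b+u_1v_2v_3+u_2v_1v_3+u_3v_1v_2)\ \ .
\]
This is a loop of order $81$.  The associator of $(u,a),(v,b),(w,c)$ is
$(0,-\sum u_iv_jw_k)$, where the sum is over the six orderings $i,j,k$ of $1,2,3$.  This is
symmetric, and the commutators lie in the nuclear subloop $\{0\}\times\ZZ_3$, so we have a CC-loop by
Lemma \ref{lemma-CC}.  For $u = v = w$ the sum is $6u_1u_2u_3 = 0$, so the loop is power-associative.
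For $u = w$ it is $2(u_2u_3v_1+u_1u_3v_2+u_1u_2v_3)$, so $(u,a)$ is Moufang iff at most one $u_i$ is
nonzero.  These $21$ elements are not closed under the product.


\begin{thebibliography}{99}

\bibitem{AH} M. Aschenbrenner and C. J. Hillar,
Finite generation of symmetric ideals,
\textit{Trans. Amer. Math. Soc.} 359 (2007) 5171--5192.

\bibitem{BAS} A. S. Basarab,
A class of LK-loops (Russian),
\textit{Mat. Issled.} 120 (1991) 3--7.

\bibitem{COH} D. E. Cohen,
On the laws of a metabelian variety,
\textit{J. Algebra} 5 (1967) 267--273.

\bibitem{CD} P. Cs\"org\H{o} and A. Dr\'apal,
Left conjugacy closed loops of nilpotency class two,
\textit{Results Math.} 47 (2005) 242--265.

\bibitem{DRA} A. Dr\'apal,
On extraspecial left conjugacy closed loops,
\textit{J. Algebra} 302 (2006) 771--792.

\bibitem{DRB} A. Dr\'apal,
Structural interactions of conjugacy closed loops,
\textit{Trans. Amer. Math. Soc.} 360 (2008) 671--689.

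\bibitem{PROB} A. Dr\'apal,
problem posed at the Problem Session, 3rd Mile High Conference on
Nonassociative Mathematics, August 16, 2013; see \\
\verb+www.cs.du.edu/~petr/milehigh/2013/problem_session.pdf+

\bibitem{GRA} E. G. Goodaire and D. A. Robinson,
A class of loops which are isomorphic to all loop isotopes,
\textit{Canadian J. Math.} 34 (1982) 662--672.

\bibitem{GRB} E. G. Goodaire and D. A. Robinson,
Some special conjugacy closed loops,
\textit{Canadian Math. Bull.} 33 (1990) 73--78.

\bibitem{KKA} M. K. Kinyon and K. Kunen,
The structure of extra loops,
\textit{Quasigroups Related Systems} 12 (2004) 39--60; arXiv:math/0404266.

\bibitem{KKB} M. K. Kinyon and K. Kunen,
Power-associative, conjugacy closed loops,
\textit{J. Algebra} 304 (2006) 679--711; arXiv:math/0507278.

\bibitem{KKP} M. K. Kinyon, K. Kunen, and J. D. Phillips,
Diassociativity in conjugacy closed loops,
\textit{Comm. Algebra} 32 (2004) 767--786; arXiv:math/0209279.

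\bibitem{KUN} K. Kunen,
The structure of conjugacy closed loops,
\textit{Trans. Amer. Math. Soc.} 352 (2000) 2889--2911.

\bibitem{MAG} W. Magnus,
On a theorem of Marshall Hall,
\textit{Ann. of Math.} (2) 40 (1939) 764--768.

\bibitem{NEU} H. Neumann,
\textit{Varieties of Groups}, Springer-Verlag, 1967.

\bibitem{OP} S. Oates and M. B. Powell,
Identical relations in finite groups,
\textit{J. Algebra} 1 (1964) 11--39.

\bibitem{SO} L. R. So\u{\i}kis,
The special loops (Russian),
in \textit{Voprosy Teorii Kvazigrupp i Lup} (V. D. Belousov, ed.),
Akad. Nauk Moldav. SSR, Kishinev, 1970, pp.~122--131.

\bibitem{VL} M. R. Vaughan-Lee,
Laws in finite loops,
\textit{Algebra Universalis} 9 (1979) 269--280.

\end{thebibliography}
\end{document}
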